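\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\thh}{{T\kern -1pt H\kern -1pt H}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\fl}[1]{\langle #1\rangle}

\begin{document}
\title{The orders of the algebraic $K$-groups of Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 55N22, 55P43}

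\begin{abstract}
For every prime $p$, every height $n\ge1$ and every $r\ge1$, we show that the
integral algebraic $K$-group $K_{2r}(k(n))$ of connective Morava $K$-theory is
cyclic of order $p$ if $p^{n+1}-1$ divides $r$, and is zero otherwise. This
determines the order of every algebraic $K$-group of $k(n)$ and, by
localization, of $K(n)$. The proof rests on $p$-adic estimates for the canonical
map from $TC^-$ to $TP$.
\end{abstract}
\maketitle

\section{Introduction}

Ausoni and Rognes \cite[Th.~1.1]{AR12} computed the algebraic $K$-theory of the
first connective Morava $K$-theory $k(1)$ modulo $p$ and $v_1$, for $p\ge5$. It
is a free $\F_p[v_2]$-module of rank $2p^2-2p+8$. The present paper is about the
integral groups $K_*(k(n))$, at all primes $p$ and all heights $n\ge1$.

Let $v_n\in\pi_{2p^n-2}MU$ be the coefficient of the $p^n$-th power of the
variable in the universal $p$-series. By $k(n)$ we mean any $E_1$-$MU$-algebra
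whose homotopy ring is $\F_p[v_n]$, and we put $K(n)=k(n)[v_n^{-1}]$. Every
$E_1$-ring form of Morava $K$-theory admits such a structure, by
\cite[App.~A]{AHW24} and \cite{An11}. For a perfect field $\F$ of
characteristic~$p$, let $k(n)_\F$ and $K(n)_\F$ be the smash products with the
spherical Witt vectors $S_{W(\F)}$ of \cite[Ex.~5.2.7]{Lu18}. The groups
$K_0(k(n)_\F)=\Z$ and $K_1(k(n)_\F)=\F^\times$ are those of~$\F$. Our main
result describes the higher groups. It combines Theorem~\ref{thm:finite} and
Proposition~\ref{prop:cyclic} below.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, let $n\ge1$, and let $\F$ be a finite field of
characteristic~$p$. For all $r\ge1$ there are isomorphisms
\begin{align*}
K_{2r}(k(n)_\F)&\cong
\begin{cases}
\Z/p&\text{if $p^{n+1}-1$ divides $r$,}\\
0&\text{otherwise,}
\end{cases}\\
K_{2r+1}(k(n)_\F)&\cong \Z/(|\F|^{r+1}-1)\oplus G_r\,,
\end{align*}
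where $G_r$ is a finite abelian $p$-group of order
$|\F|^{\lfloor r/(p^n-1)\rfloor}\cdot|K_{2r}(k(n)_\F)|$.
If $\F=\F_p$ and $r<p(p^n-1)$, then $G_r$ is cyclic.
\end{theorem}

The answer does not depend on the chosen form of $k(n)$. Over an arbitrary
perfect field, the group $\Z/p$ is replaced in relative $K$-theory by the
cokernel of $z\mapsto z^p-z$ on $\F$, see Theorem~\ref{thm:perfect}. The
localization sequence gives the periodic case.

\begin{corollary}\label{cor:periodic}
Let $\F$ be a finite field of characteristic $p$. Then $K_0(K(n)_\F)\cong\Z$ and
$K_1(K(n)_\F)\cong\Z\oplus\F^\times$, and for $r\ge1$,
\begin{align*}
K_{2r}(K(n)_\F)&\cong\Z/(|\F|^r-1)\oplus K_{2r}(k(n)_\F)\,,\\
K_{2r+1}(K(n)_\F)&\cong K_{2r+1}(k(n)_\F)\,.
\end{align*}
\end{corollary}

Angelini-Knoll, Hahn and Wilson \cite{AHW24} extended the theorem of Ausoni and
Rognes to $p=3$, and computed the syntomic cohomology of $k(n)$ modulo
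$(p,v_1,\dots,v_{n+1})$ for all $p$ and $n$. The closest earlier work is that of
Angelini-Knoll and Bay{\i}nd{\i}r \cite[\S1.1]{AB26}. They determined the ratio
$|K_{2r+1}|/|K_{2r}|$ over finite fields, and showed that the positive even
groups vanish over $\overline\F_p$. Over a finite field they deduced from
\cite{AHW24} that $K_{2r}=0$ when $p-1$ does not divide $r$. For
$0<r\le2p^{n+1}-2$ they showed that $K_{2r}$ vanishes unless $p^{n+1}-1$ divides
$r$, in which case it is a non-trivial cyclic $p$-group of undetermined order.
The groups $K_{2r}$ for all larger multiples $r$ of $p-1$ were left
undetermined, and with them the orders of the groups $K_{2r+1}$. At $p=2$ this
excludes all but finitely many degrees. Theorem~\ref{thm:main} settles all of
these cases. For $n=1$, the degrees of the non-zero positive even groups are
those of the classes $\partial\lambda_2v_2^i$ of \cite{AR12}.

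We do not determine the isomorphism type of $G_r$ beyond the stated range, nor
the action of $v_{n+1}$ with finite coefficients. For the formal algebra
$\F_p[v_n]$ the corresponding groups are groups of big Witt vectors
\cite{BM22,AB26}, which are elementary abelian when $r<p(p^n-1)$. The last
assertion of Theorem~\ref{thm:main} shows that the answer for $k(n)$ is
different.

As in \cite{AB26}, we filter topological cyclic homology by the Whitehead tower
of $k(n)$. Such filtrations go back to Brun \cite{Br01} and Angeltveit
\cite{An15}. The filtration presents $K_{2r}$ as the cokernel of a map
$\varphi-\can$ between explicit filtered groups. The new ingredient is an
estimate for the $p$-adic valuations of the matrix entries of $\can$, with
equality for certain entries. It shows that, modulo $p$, the operator
$\varphi^{-1}\can$ takes weight $b$ to weight at least $(r+b)/p^{n+1}$. Only the
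fixed point $b=r/(p^{n+1}-1)$ can contribute to the cokernel, and the next
weight supplies a relation that annihilates $p$ times this contribution. We do
not use the computations of \cite{AR12} or \cite{AHW24}.

In Section~\ref{sec:thh} we set up the filtration on $\thh(k(n))$ and compute
its first differential. Section~\ref{sec:tate} describes the homotopy fixed
points, the Tate construction and the Frobenius map on the associated graded.
The estimates for the canonical map are proved in Section~\ref{sec:can}. In
Section~\ref{sec:tc} we compute the cokernel of $\varphi-\can$ and deduce the
results above.

\begin{notations}
Throughout, $m=p^n-1$, $q=p^{n+1}$ and $A=k(n)$, and $x\in\pi_{2m}A$ is the image
of $v_n$. We write $\ord$ for the $p$-adic valuation and put
$\fl{j}=\lfloor j/p^n\rfloor$. The symbols $P(-)$ and $E(-)$ denote polynomial
and exterior algebras over $\F_p$. Let $\C(i)$ be the $i$-th tensor power of the
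standard character of $S^1$. Circle actions on spectra are Borel actions, and
$\sigma$ is the induced operator of degree one on homotopy groups. Operators of
odd degree obey the Koszul sign rule.
\end{notations}

\section{Topological Hochschild homology}\label{sec:thh}

We use the following facts from \cite[\S IV.4]{NS18}. There is a map of
commutative cyclotomic ring spectra $H\Z\to\thh(\F_p)$, where the source has the
trivial cyclotomic structure. In particular, $\thh(\F_p)$ has Thom isomorphisms
for complex representations of $S^1$. We have $\pi_*\thh(\F_p)=P(\mu)$ with
$|\mu|=2$, and
\[
\pi_*\thh(\F_p)^{hS^1}=\Z_p[t,\mu]/(t\mu-p)\,,\qquad
\pi_*\thh(\F_p)^{tS^1}=\Z_p[t^{\pm1}]\,,
\]
where $t$ is the Euler class of $\C(1)$. The Frobenius satisfies
$\varphi(\mu)=\alpha t^{-1}$ for some $\alpha\in\Z_p^\times$.

Filter $A$ and $MU$ by $F^bA=\tau_{\ge2mb}A$ and $F^bMU=\tau_{\ge2mb}MU$. We call
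$b$ the \emph{weight}. By \cite[\S3 and App.~A]{AMMN22}, the spectrum
$T=\thh(A)$ inherits an $S^1$-equivariant filtration with Frobenius maps
$F^bT\to(F^{pb}T)^{tC_p}$, and $\gr T\simeq\thh(\gr A)$ as graded cyclotomic
spectra. Moreover, $T$ is a filtered module over $\thh(MU)$. The spectrum $F^bT$
is $2mb$-connective, and $F^1T$ is the fiber of $T\to\thh(\F_p)$.

Consider the $t$-structure on graded spectra whose connective objects are
$2mb$-connective in weight $b$. It is compatible with the smash product, and its
heart is the symmetric monoidal category of graded abelian groups. Since $\gr A$
lies in the heart, its multiplicative structure is determined by its homotopy
groups. Hence $\gr A$ is a commutative $\gr MU$-algebra. As an associative
algebra it is $H\F_p\wedge S[x]$, where $S[x]$ is the suspension spectrum of the
free pointed monoid on $S^{2m}$.

In weight $b\ge1$, the cyclic bar construction of this monoid is
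\[
B_b=S^1_+\wedge_{C_b}(S^{2m})^{\wedge b}\cong S^{W_b}\wedge(S^1/C_b)_+\,,
\qquad W_b=(\C(1)\oplus\dots\oplus\C(b))^{\oplus m}\,.
\]
Therefore
\begin{equation}\label{eq:gr}
\gr^bT\simeq\thh(\F_p)\wedge B_b\,.
\end{equation}
The Frobenius is the product of the Frobenius of $\thh(\F_p)$ and the map given
by the diagonal homeomorphism $B_b\cong(B_{pb})^{C_p}$, which is equivariant for
the $p$-th root isomorphism $S^1\cong S^1/C_p$. See \cite{HM97,Sp20,BM22} for
this description of $\thh$ of a pointed monoid algebra. Let $dx=\sigma x$.

\begin{lemma}\label{lem:ring}
We have $\pi_*\gr T=P(\mu,x)\otimes E(dx)$. Under \eqref{eq:gr}, the class
$x^{b-1}dx$ is the product of the Thom class of $W_b$ and the fundamental class
$[S^1/C_b]$.
\end{lemma}

\begin{proof}
Let $y_b\in\tilde H_{2mb+1}(B_b;\Z)\cong\Z$ be this product. By \eqref{eq:gr},
$\pi_*\gr^bT$ is free over $P(\mu)$ on $x^b$ and $y_b$. The relations
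$y_b=x^{b-1}dx$ and $(dx)^2=0$ can be checked in $\thh$ of the commutative graded
algebra $\Z[x]$. Since $\pi_1\thh(\Z)=\pi_2\thh(\Z)=0$, its weight $b$ part has
homotopy groups $\Z\{y_b\}$ and $0$ in degrees $2mb+1$ and $2mb+2$. This gives
$(dx)^2=0$. The map $S^1\to S^1/C_b$ has degree $b$, so
$by_b=\sigma(x^b)=bx^{b-1}dx$, and we may cancel $b$.
\end{proof}

The mod $p$ homotopy $\pi_*(\gr T;\Z/p)$ is free over $\pi_*\gr T$ on $1$ and a
class $\epsilon$ of degree one and weight zero, with Bockstein
$\beta\epsilon=1$. We have $\sigma\mu=0$ and $\sigma\epsilon=u\mu$ for a unit
$u\in\F_p$, see \cite{HM97}. The Hopf map $\eta$ acts trivially on
$H\F_p$-modules, so $\sigma^2=0$ and $\sigma$ satisfies the Leibniz rule, also
for $p=2$. Let
\[
\delta\colon\pi_*(\gr^bT;\Z/p)\to\pi_{*-1}(\gr^{b+1}T;\Z/p)
\]
be the connecting homomorphism. It anticommutes with $\beta$ and $\sigma$. It is
linear over $P(x)\otimes E(dx)$ in the graded sense, because $x$ and $dx$ come
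from $\pi_*F^1\thh(MU)$.

The first formula below refines a differential that appears in
\cite[\S2.2]{AHW24}. We need the exact coefficients. Negative powers of $\mu$
are read as zero.

\begin{proposition}\label{prop:delta}
There is a unit $c_0\in\F_p$ such that, for all $j\ge0$,
\begin{align*}
\delta(\mu^j)&=c_0\fl{j}\,dx\cdot\mu^{j-p^n}\,,\\
\delta(\epsilon\mu^j)&=c_0\fl{j}\,dx\cdot\epsilon\mu^{j-p^n}
 -uc_0(\fl{j+1}-\fl{j})\,x\mu^{j-m}\,.
\end{align*}
\end{proposition}

\begin{proof}
Write $H=H\F_p$. The filtered $H$-bimodule $B=H\wedge_AH$ has graded pieces $H$
in weight zero and $\Sigma^{2m+1}H$ in weight one. It is classified by a bimodule
map $\kappa\colon H\to\Sigma^{2m+2}H$. Consider the filtered map
\[
T\to\thh(A;H)\simeq\thh(\F_p;B)\,.
\]
On the associated graded it is the smash product of $\thh(\F_p)$ with
$\thh(S[x])\to\thh(S[x];S)$, so it induces reduction modulo $x$ on homotopy
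groups. The connecting map of the target is $\thh(\F_p;\kappa)$, the cap product
with $\kappa$.

Bimodule maps $H\to\Sigma^{2m+2}H$ correspond to linear forms on
$\pi_{2m+2}\thh(\F_p)=\F_p\{\mu^{p^n}\}$. The cap product is the coproduct of the
Hopf algebra $\pi_*(H\wedge_{H\wedge H}H)=P(\mu)$, followed by this linear form
on one factor. The class $\mu$ is primitive for degree reasons. So the cap
product sends $\mu^j$ to $\binom j{p^n}\kappa(\mu^{p^n})\mu^{j-p^n}$, and
$\binom j{p^n}\equiv\fl j$ modulo $p$. The integral class $\delta(\mu^j)$ is a
multiple of $dx\cdot\mu^{j-p^n}$. This proves the first formula, with $c_0=0$ if
and only if $\kappa$ is null.

Suppose that $\kappa$ is null. Then the bimodule map $H\wedge H\to B$ factors
through $H$, so it is zero on $\pi_{2m+1}$. On the other hand, $v_n$ has trivial
Hurewicz image in $H_*(MU;\F_p)$, since the formal group law over that ring is
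isomorphic to the additive one. Smash the cofiber sequence
$\Sigma^{2m}A\xr{x}A\to H$ with $H$, first over $S$ and then over $A$. The first
connecting map $\pi_{2m+1}(H\wedge H)\to\pi_0(H\wedge A)=\F_p$ is surjective, and
it factors through the second one, $\pi_{2m+1}B\to\F_p$. This is a
contradiction, so $c_0\ne0$.

For $y$ of weight zero, write $\delta(y)=x\cdot\delta'(y)+dx\cdot\delta''(y)$.
Comparing coefficients of $dx$ in $\delta\beta=-\beta\delta$ gives
$\delta''\beta=\beta\delta''$, whence
$\delta''(\epsilon\mu^j)=c_0\fl j\epsilon\mu^{j-p^n}$. Comparing them in
$\delta\sigma=-\sigma\delta$ gives $\delta'=\sigma\delta''-\delta''\sigma$, whence
$\delta'(\epsilon\mu^j)=uc_0(\fl j-\fl{j+1})\mu^{j-m}$.
\end{proof}

\section{Homotopy fixed points and the Tate construction}\label{sec:tate}

From now on we fix $r\ge0$ and put $N=\lfloor r/m\rfloor$. For an $S^1$-spectrum
$Y$ and $a\ge0$, let
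\[
Y^{[a]}=(S^{(r-a)\C(1)}\wedge Y)^{hS^1}\,.
\]
The inclusion $S^0\to S^{\C(1)}$ gives cofiber sequences
\begin{equation}\label{eq:cof}
Y^{[a+1]}\xr{t}Y^{[a]}\to\Sigma^{2(r-a)}Y\,,
\end{equation}
where the second map forgets the action. We have $Y^{[r]}=Y^{hS^1}$. The map
$Y^{[0]}\to Y^{tS^1}$ has fiber $\Sigma(S^{r\C(1)}\wedge Y)_{hS^1}$. If $Y$ is
$2$-connective, it is therefore an isomorphism on $\pi_{2r+1}$ and $\pi_{2r+2}$.
Put
\[
V^a=\pi_{2r+1}(F^1T)^{[a]}\,,\qquad F^bV^a=\pi_{2r+1}(F^bT)^{[a]}\quad(b\ge1)\,.
\]
Thus $V^r$ and $V^0$ are the relative groups $TC^-_{2r+1}$ and $TP_{2r+1}$, and
the canonical map $\can\colon V^r\to V^0$ is the $r$-fold composite of the maps
$t$. The Frobenius $\varphi\colon V^r\to V^0$ takes $F^bV^r$ to $F^{pb}V^0$.

The next two lemmas are versions of the computations in \cite{Sp20,BM22,AB26},
with specified generators.

\begin{lemma}\label{lem:V}
For $b\ge1$ the homotopy of $(F^bT)^{[a]}$ is concentrated in odd degrees. The
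groups $F^bV^a$ form a complete filtration of $V^a$ by subgroups, and $\gr^bV^a$
is cyclic, with a generator $\bar g^a_b$ such that:
\begin{itemize}
\item[(a)] its order is $p^{\ord(b)+1}$ if $a\ge mb$, and $p^{\ord(b)}$ if $a<mb$;
\item[(b)] $t\bar g^{a+1}_b=p\bar g^a_b$ if $a\ge mb$, and
$t\bar g^{a+1}_b=\bar g^a_b$ if $a<mb$;
\item[(c)] if $a\ge mb$, then $\bar g^a_b$ maps to
$x^{b-1}dx\cdot\mu^{a-mb}\in\pi_{2a+1}\gr^bT$ in \eqref{eq:cof}.
\end{itemize}
\end{lemma}

\begin{proof}
The Euler class of $\C(b)$ is $bt$, which is not a zero divisor in
$\Z_p[t,\mu]/(t\mu-p)$. By the cofiber sequence
$(S^1/C_b)_+\to S^0\to S^{\C(b)}$, we get
\[
\pi_*(\thh(\F_p)\wedge(S^1/C_b)_+)^{hS^1}
 =\Z_p[t,\mu]/(t\mu-p,\,bt)\cdot[S^1/C_b]\,,
\]
where the generator has degree one and lifts the fundamental class. By
\eqref{eq:gr} and the Thom isomorphism, $(\gr^bT)^{[a]}$ has finite homotopy
groups, concentrated in odd degrees. Its group in degree $2r+1$ is the degree
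$2(a-mb)$ part of $\Z_p[t,\mu]/(t\mu-p,bt)$. Let $\bar g^a_b$ correspond to
$\mu^{a-mb}$ if $a\ge mb$, and to $t^{mb-a}$ otherwise. Then (a) and (b) are
immediate, and (c) follows from Lemma~\ref{lem:ring}. Finally, $F^bT$ is the
limit of the spectra $F^bT/F^{k}T$, and $(-)^{[a]}$ preserves limits. This gives
the remaining assertions.
\end{proof}

In particular, $\gr^kV^0=0$ unless $p$ divides $k$, so
\begin{equation}\label{eq:round}
F^kV^0=F^{p\lceil k/p\rceil}V^0\,.
\end{equation}

\begin{lemma}\label{lem:phi}
For $1\le b\le N$ the map $\varphi\colon\gr^bV^r\to\gr^{pb}V^0$ is an isomorphism.
It takes $\bar g^r_b$ to $\alpha_b\bar g^0_{pb}$, where
$\alpha_b\equiv\alpha^{r-mb}$ modulo $p$.
\end{lemma}

\begin{proof}
Let $y_b\in\pi_{2mb+1}(H\Z\wedge B_b)^{hS^1}$ be the product of the equivariant
Thom class and $[S^1/C_b]$. Then $\bar g^r_b=\mu^{r-mb}y_b$, and
$\bar g^0_{pb}=t^{mpb-r}y_{pb}$ in the Tate construction. The homeomorphism
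$B_b\cong(B_{pb})^{C_p}$ is complex linear on the representations and preserves
the orientations of the circles. It therefore takes $y_b$ to the product of the
Thom class of $W_{pb}^{C_p}$ and $[S^1/C_{pb}]$. The inclusion of the fixed points
multiplies this class by the Euler class of $W_{pb}/W_{pb}^{C_p}$. Hence
\[
\varphi(y_b)=\prod_{0<i<pb,\ p\nmid i}(it)^m\cdot y_{pb}\,.
\]
Since $p-1$ divides $m$, the product is $t^{m(p-1)b}$ times an integer congruent
to $1$ modulo~$p$. The formula now follows from $\varphi(\mu)=\alpha t^{-1}$. Both
groups have order $p^{\ord(b)+1}$, so the map is bijective.
\end{proof}

\section{The canonical map}\label{sec:can}

For $a\ge mb$, choose a lift $g^a_b\in F^bV^a$ of $\bar g^a_b$. For $a<mb$, put
$g^a_b=t^{mb-a}g^{mb}_b$. We abbreviate
\[
g_b=g^r_b\,,\qquad e_b=g^0_b\,.
\]
Let $L^a=\prod_{b\ge1}\Z_p\,g^a_b$ be the product of free modules on these symbols,
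filtered by weight. Each $F^bL^a$ maps onto $F^bV^a$. Let $U^a$ be the kernel of
$L^a\to V^a$, with the induced filtration. It has a topological basis of
elements
\[
h^a_b=|\gr^bV^a|\cdot g^a_b+(\text{terms of weight}>b)\,.
\]
Two-term complexes of lattices play a similar role in the work of Antieau,
Krause and Nikolaus on $K_*(\Z/p^n)$ \cite{AKN24}.

We define the \emph{value} of the monomial $p^ig^a_b$ to be
\[
i+b+\max(a,mb)\,,
\]
and let $\Phi^sL^a$ be the closed span of the monomials of value at least $s$.

\begin{lemma}\label{lem:relation}
There are units $w,c\in\Z_p$ with the following property. Let $b\ge1$ and
$j=a-mb\ge0$, and let $J\subset V^a$ be the image of
$F^bL^a\cap\Phi^{a+b+2}L^a$. Then, modulo~$J$,
\begin{align}
t g^{a+1}_b&\equiv wp\,g^a_b+c(\fl{j+1}-\fl j)\,g^a_{b+1}\,,\label{eq:rel1}\\
b\cdot t g^{a+1}_b&\equiv-c\fl{j+1}\,g^a_{b+1}\,.\label{eq:rel2}
\end{align}
\end{lemma}

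\begin{proof}
The group $J$ is generated by $p^2g^a_b$, $pg^a_{b+1}$ and $F^{b+2}V^a$, together
with $g^a_{b+1}$ if $j<m$. By Lemma~\ref{lem:V}(b), it contains
\begin{equation}\label{eq:second}
t^2F^bV^{a+2}+tF^{b+1}V^{a+1}+F^{b+2}V^a\,.
\end{equation}

For $s=0,1,2$, let $Y^s$ be the homotopy colimit of the spectra
$(F^{b+k}T)^{[a+i]}$ with $i,k\ge0$ and $i+k\ge s$. Then $Y^0=(F^bT)^{[a]}$, and
\[
Y^0/Y^1\simeq\Sigma^{2(r-a)}\gr^bT\,,\qquad
Y^1/Y^2\simeq\Sigma^{2(r-a-1)}\gr^bT\vee\Sigma^{2(r-a)}\gr^{b+1}T\,.
\]
These quotients are $H\F_p$-modules, so their integral homotopy injects into
their mod $p$ homotopy. Let
\[
D\colon\pi_{2r+2}(Y^0/Y^1;\Z/p)\to\pi_{2r+1}(Y^1/Y^2;\Z/p)
\]
be the connecting homomorphism. Its first component is the $d^2$-differential of
a homotopy fixed point spectral sequence, which is $\sigma$ since $\eta$ acts
trivially. Its second component is $\delta$. Both identifications hold up to
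signs that are independent of $a$ and $b$.

Each $Y^s$ is an iterated pushout of spectra with homotopy in odd degrees. By
the Mayer--Vietoris sequence, $\pi_{2r+1}Y^s$ is generated by the groups
$F^{b+k}V^{a+i}$ with $i+k=s$. So the image of $\pi_{2r+1}Y^2$ in $V^a$ is
\eqref{eq:second}. The group $\pi_{2r+1}(Y^1/Y^2)$ has the basis
\[
\xi_1=x^{b-1}dx\cdot\mu^{j+1}\,,\qquad\xi_2=x^bdx\cdot\mu^{j-m}\,,
\]
with $\xi_2$ omitted if $j<m$. These classes lift to $g^{a+1}_b$ and $g^a_{b+1}$,
by Lemma~\ref{lem:V}(c). Hence $Y^1\to Y^0$ induces a homomorphism
\[
\iota\colon\pi_{2r+1}(Y^1/Y^2)\to V^a/J\,,\qquad
\iota(\xi_1)=tg^{a+1}_b\,,\quad\iota(\xi_2)=g^a_{b+1}\,,
\]
and $\iota D$ vanishes on integral classes.

Let $z=x^{b-1}dx\cdot\epsilon\mu^j$. By Proposition~\ref{prop:delta}, there are
fixed signs $s_1$ and $s_2$ such that
\begin{align*}
D(x^b\mu^{j+1})&=s_1b\,\xi_1+s_2c_0\fl{j+1}\,\xi_2\,,\\
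D(z)&=-s_1u\,\xi_1+s_2uc_0(\fl{j+1}-\fl j)\,\xi_2\,.
\end{align*}
Let $c$ lift $s_1s_2c_0$. The first line gives \eqref{eq:rel2}.

Up to sign, the Bockstein of $z$ is the image of $g^a_b$ in $\pi_{2r+1}(Y^0/Y^1)$.
So $z$ is represented by an extension of this image over the Moore spectrum,
that is, by a null-homotopy of $p$ times the image. This null-homotopy also lifts
$pg^a_b$ to $\pi_{2r+1}Y^1$. The mod $p$ reduction of the lift is the image of $z$
under the connecting map, up to a universal sign. Thus $pg^a_b=\pm\iota D(z)$ in
$V^a/J$, and this is \eqref{eq:rel1}.
\end{proof}

We now lift $t$ to a continuous filtered homomorphism $L^{a+1}\to L^a$. For $a<mb$
we put $tg^{a+1}_b=g^a_b$. For $a\ge mb$, Lemma~\ref{lem:relation} allows us to
choose the lift so that \eqref{eq:rel1} holds modulo
$F^bL^a\cap\Phi^{a+b+2}L^a$. The lift takes $U^{a+1}$ to $U^a$. Composing, we
obtain a lift $\can\colon L^r\to L^0$, and we write
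\[
\can(g_b)=\sum_{k\ge b}\gamma_{b,k}\,e_k\,,\qquad\gamma_{b,k}\in\Z_p\,.
\]

\begin{proposition}\label{prop:can}
The lifted canonical map has the following properties.
\begin{itemize}
\item[(a)] $\ord(\gamma_{b,k})\ge r+b-p^nk$ for all $b$ and $k$.
\item[(b)] If $b\le N$ and $r+b=p^nk+i$ with $0\le i<p^n$, then
\[
\gamma_{b,k}\equiv w^ic^{k-b}p^i\mod p^{i+1}\,.
\]
\item[(c)] $\can(h^r_b)\in pU^0+F^kU^0$, where $k=\lceil(r+b+1)/p^n\rceil$.
\end{itemize}
\end{proposition}

\begin{proof}
If $a<mb$, then $g^{a+1}_b$ and $g^a_b$ have the same value. If $a\ge mb$, then
$g^{a+1}_b$ and $pg^a_b$ have value $a+b+1$. The coefficient $\fl{j+1}-\fl j$ in
\eqref{eq:rel1} is $1$ if $p^n$ divides $j+1$, and $0$ otherwise. In the first
case $j\ge m$, so $g^a_{b+1}$ also has value $a+b+1$. Hence $t$ preserves the
filtration $\Phi$. Since $g_b$ has value at least $r+b$ and $p^ie_k$ has value
$i+p^nk$, this proves~(a).

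For (b) we pass to the associated graded of $\Phi$. Call $a-mb$ the exponent of
$g^a_b$. Applying $t$ to a generator of positive exponent gives a sum of at most
two terms. The first multiplies by $wp$, keeps the weight, and lowers the
exponent by one. The second occurs only when $p^n$ divides the exponent. It
multiplies by $c$, raises the weight by one, and lowers the exponent by $p^n$.
Once the exponent is zero, the remaining applications of $t$ carry the generator
to the class $e_*$ of the same weight. The generator $g_b$ has exponent
$r-mb=p^n(k-b)+i\ge0$. To end in weight $k$ we need $k-b$ steps of the second
kind and $i$ steps of the first kind. The latter must come first, so there is
exactly one such sequence of steps. It contributes $(wp)^ic^{k-b}e_k$.

For (c), suppose that $a+1\ge mb$. The coefficient of $g^a_b$ in $th^{a+1}_b$ is
then divisible by $p\cdot|\gr^bV^a|$. Indeed, for $a\ge mb$ the lift of $t$
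contributes the factor $p$, and for $a+1=mb$ we have
$|\gr^bV^{a+1}|=p\cdot|\gr^bV^a|$. Hence $th^{a+1}_b\in pU^a+F^{b+1}U^a$. For
$a+1<mb$ we still have $th^{a+1}_b\in F^bU^a$. So if we assign the number
$b+\max(a+1,mb)$ to $h^a_b$, then modulo $p$ the map $t$ does not decrease these
numbers. The number of $h^r_b$ is at least $r+b+1$, and that of $h^0_k$ is $p^nk$.
\end{proof}

\section{Topological cyclic homology}\label{sec:tc}

Let $\F$ be a perfect field of characteristic $p$, let $W=W(\F)$, and let $\Fr$
denote the Frobenius of $W$ or $\F$. Tensor products are taken over $\Z_p$. We
write $K_*(A_\F,\F)$ for the homotopy of the fiber of $K(A_\F)\to K(\F)$. The
following reduction is essentially that of \cite{AB26}.

\begin{proposition}\label{prop:exact}
There is an exact sequence
\begin{multline*}
0\to K_{2r+1}(A_\F,\F)\to W\otimes(V^r/F^{N+1}V^r)\\
\xr{\Fr\otimes\varphi-1\otimes\can}W\otimes(V^0/F^{N+1}V^0)
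\to K_{2r}(A_\F,\F)\to0\,.
\end{multline*}
\end{proposition}

\begin{proof}
By \cite[Th.~7.0.0.2]{DGM13}, relative $K$-theory agrees with relative
topological cyclic homology. The spectrum $X=F^1\thh(A_\F)$ is connective, and
each of its homotopy groups is killed by a power of $p$. So by
\cite[\S II.4]{NS18}, the relative term is the fiber of
$\varphi-\can\colon X^{hS^1}\to X^{tS^1}$.

After $p$-completion, $\thh(S_W)$ is $S_W$ with the trivial circle action and the
cyclotomic structure given by $\Fr$. The graded pieces of $X$ are
$\thh(\F)\wedge B_b$, and $\pi_*\thh(\F)^{hS^1}=W[t,\mu]/(t\mu-p)$. The proof of
Lemma~\ref{lem:V} therefore shows that $X^{hS^1}$ and $X^{tS^1}$ have no homotopy
in degrees $2r$ and $2r+2$, respectively. It also identifies their groups in
degree $2r+1$ with the weight completions of $W\otimes V^r$ and $W\otimes V^0$.
The two maps become $\Fr\otimes\varphi$ and $1\otimes\can$.

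In weights greater than $N$, the map $\can$ is an isomorphism on the associated
graded by Lemma~\ref{lem:V}, while $\varphi$ strictly raises the weight. Hence
their difference is an isomorphism on $F^{N+1}$, and we may pass to the
quotients.
\end{proof}

Write $Q=K_{2r}(A_\F,\F)$, and let $\theta\colon W\otimes V^0\to Q$ be the
surjection from Proposition~\ref{prop:exact}. It vanishes in weights greater
than $N$, and $Q$ is killed by a power of $p$. For $i\ge1$ put
$Q^i=\theta(W\otimes F^{pi}V^0)$. By \eqref{eq:round} we have $Q^1=Q$ and
$Q^i=\theta(W\otimes e_{pi})+Q^{i+1}$. Lemma~\ref{lem:phi} shows that
$F^{pi}V^0$ and $\varphi(F^iV^r)$ agree modulo $F^{N+1}V^0$. Since $\Fr$ is
bijective, it follows that
\begin{equation}\label{eq:Qi}
Q^i=\theta(W\otimes\varphi(F^iV^r))=\theta(W\otimes\can(F^iV^r))\,.
\end{equation}

\begin{lemma}\label{lem:weights}
Let $i\ge1$.
\begin{itemize}
\item[(a)] If $i<r/(q-1)$, then $Q^i\subset Q^{i+1}+pQ$.
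\item[(b)] If $i>r/(q-1)$, then $Q^i\subset p^qQ$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), let $b\ge i$ and $k\le pi$. Then $p^nk\le qi<r+b$, so $p$ divides
$\gamma_{b,k}$ by Proposition~\ref{prop:can}(a). The claim follows from
\eqref{eq:Qi} and \eqref{eq:round}.

We prove (b) by descending induction on $i$. If $pi>N$, then $Q^i=0$. Otherwise
$mpi\le r$, and the integer $b=qi-r$ satisfies $i<b\le pi\le N$. As
$r+b=p^n\cdot pi$, Proposition~\ref{prop:can}(b) shows that $\gamma_{b,pi}$ is a
unit. We examine the other terms $\gamma_{b,k}e_k$ of $\can(g_b)$, using
Proposition~\ref{prop:can}(a) and \eqref{eq:round}. For $k>pi$ they lie in
$F^{p(i+1)}V^0$. For $p(i-1)<k<pi$ they lie in $pF^{pi}V^0$. For $k\le p(i-1)$ they
lie in $p^qV^0$. By \eqref{eq:Qi}, $\theta(W\otimes\can(g_b))$ is contained in
$Q^b\subset Q^{i+1}$. Altogether,
\[
Q^i\subset Q^{i+1}+pQ^i+p^qQ\,.
\]
By induction $Q^{i+1}\subset p^qQ$. Since $Q^i$ is killed by a power of $p$, we
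conclude that $Q^i\subset p^qQ$.
\end{proof}

Suppose now that $r=(q-1)l$ with $l\ge1$. Then $l+1\le pl\le N$ and
$r+l=p^n\cdot pl$. Both $pl-l$ and $r-ml=p^n(p-1)l$ are multiples of $p-1$.
Proposition~\ref{prop:can} and Lemma~\ref{lem:phi} therefore give
\begin{equation}\label{eq:one}
\gamma_{l,pl}\equiv\alpha_l\equiv1\mod p\,,\qquad
\gamma_{l,k}\equiv0\mod p\quad\text{for $k<pl$.}
\end{equation}

\begin{proposition}\label{prop:upper}
If $r$ is not a positive multiple of $q-1$, then $Q=0$. If $r=(q-1)l$ with
$l\ge1$, then $pQ=0$, and $\lambda\mapsto\theta(\lambda\otimes e_{pl})$ induces a
surjection $\F/(\Fr-1)\F\to Q$.
\end{proposition}

\begin{proof}
In the first case Lemma~\ref{lem:weights} gives $Q=pQ$, so $Q=0$.

In the second case it gives $Q=\theta(W\otimes e_{pl})+pQ$, and so
$Q=\theta(W\otimes e_{pl})$. It also gives $Q^{l+1}\subset p^qQ\subset p^2Q$. Apply
Proposition~\ref{prop:can} with $b=l+1$. Here $r+b=p^n\cdot pl+1$, and $1<p^n$
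because $n\ge1$. So $\gamma_{l+1,pl}$ is $p$ times a unit, and $p^2$ divides
$\gamma_{l+1,k}$ for $k<pl$. Hence
\[
pQ=\theta(W\otimes pe_{pl})\subset
\theta(W\otimes\can(g_{l+1}))+Q^{l+1}+p^2Q\subset p^2Q\,,
\]
where the last step uses \eqref{eq:Qi}. Thus $pQ=0$, and also $Q^{l+1}=0$.

By \eqref{eq:one}, the relation
$\theta(\Fr(\lambda)\otimes\varphi(g_l))=\theta(\lambda\otimes\can(g_l))$ now reads
$\theta(\Fr(\lambda)\otimes e_{pl})=\theta(\lambda\otimes e_{pl})$.
\end{proof}

It remains to show that $e_{pl}$ satisfies no further relation. For this we use
the estimate on the relation modules $U^a$.

\begin{proposition}\label{prop:lower}
Let $r=(q-1)l$ with $l\ge1$. There is a homomorphism $f\colon V^0\to\F_p$ that
vanishes on $F^{pl+1}V^0$ and satisfies $f\circ\varphi=f\circ\can$ and
$f(e_{pl})=1$.
\end{proposition}

\begin{proof}
Let $L'=L^r/F^{l+1}L^r$ and $U'=U^r/F^{l+1}U^r$. By Lemma~\ref{lem:phi} and
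\eqref{eq:round}, the Frobenius is an isomorphism
\[
L'/U'=V^r/F^{l+1}V^r\xr{\ \cong\ }V^0/F^{pl+1}V^0\,,
\]
under which $F^i$ corresponds to $F^{pi}$. Lift its inverse to a homomorphism
$\psi\colon L^0\to L'$ with $\psi(F^kL^0)\subset F^{\lceil k/p\rceil}L'$ and
$\psi(e_{pl})=\alpha_l^{-1}g_l$. Then $\psi(F^kU^0)\subset F^{\lceil k/p\rceil}U'$.
Put $R=\psi\circ\can\colon L^r\to L'$. Parts (a) and (c) of
Proposition~\ref{prop:can} give
\[
R(g_b)\in pL'+F^{\lceil(r+b)/q\rceil}L'\,,\qquad
R(h^r_b)\in pU'+F^{\lceil(r+b+1)/q\rceil}U'\,.
\]
Note that $(r+b)/q=l+(b-l)/q$. Both right hand sides vanish modulo $p$ for $b>l$.
Hence $R$ induces endomorphisms of $L'/p$ and $U'/p$, compatible with the map
$U'/p\to L'/p$.

On $U'/p$, the map $R$ strictly raises every weight $b\le l$, so $R^l=0$. On
$L'/p$ it strictly raises every weight $b<l$, and it fixes $g_l$ by
\eqref{eq:one}. We can therefore define a linear form $f'$ on $L'/p$ by
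\[
R^l(y)=f'(y)\,g_l\,.
\]
It satisfies $f'R=f'$ and $f'(g_l)=1$, and it vanishes on the image of $U'$. So
$f'\psi$ descends to a homomorphism $f\colon V^0\to\F_p$, which vanishes on
$F^{pl+1}V^0$ and takes $e_{pl}$ to $1$. If $y\in V^r$ is represented by
$\tilde y\in L^r$, then $f(\varphi y)=f'(\tilde y)=f'(R\tilde y)=f(\can y)$.
\end{proof}

\begin{theorem}\label{thm:perfect}
Let $p$ be a prime, let $n\ge1$, and let $\F$ be a perfect field of
characteristic~$p$. For $r\ge0$,
\[
K_{2r}(k(n)_\F,\F)\cong
\begin{cases}
\F/(\Fr-1)\F&\text{if $r$ is a positive multiple of $p^{n+1}-1$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper} we may assume that $r=(q-1)l$ with $l\ge1$. Since
$pl\le N$, the map $1\otimes f\colon W\otimes V^0\to\F$ vanishes in weights greater
than $N$. It takes $\Fr(\lambda)\otimes\varphi(y)-\lambda\otimes\can(y)$ to
$(\Fr(\lambda)-\lambda)f(\can y)$. So it induces a map $Q\to\F/(\Fr-1)\F$, which is
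a left inverse to the surjection of Proposition~\ref{prop:upper}.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $\F$ be finite and let $r\ge1$. Then $K_{2r}(k(n)_\F)$ is cyclic of order $p$
if $p^{n+1}-1$ divides $r$, and is zero otherwise. The group
$G_r=K_{2r+1}(k(n)_\F,\F)$ has order $|\F|^N\cdot|K_{2r}(k(n)_\F)|$, and
\[
K_{2r+1}(k(n)_\F)\cong\Z/(|\F|^{r+1}-1)\oplus G_r\,.
\]
\end{theorem}

\begin{proof}
By Quillen \cite{Qu72}, $K_{2r}(\F)=0$ and $K_{2r+1}(\F)\cong\Z/(|\F|^{r+1}-1)$.
The relative groups are finite $p$-groups by Proposition~\ref{prop:exact}, so the
long exact sequence gives $K_i(A_\F)\cong K_i(\F)\oplus K_i(A_\F,\F)$ for $i\ge1$.
The trace identifies $\F/(\Fr-1)\F$ with $\Z/p$, and Theorem~\ref{thm:perfect}
gives the even groups. By Lemma~\ref{lem:V}(a), the orders of the two middle
groups in Proposition~\ref{prop:exact} have ratio $|\F|^N$. This gives the order
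of $G_r$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
If $\F=\F_p$ and $r<p(p^n-1)$, then $G_r\cong\Z/p^N$.
\end{proposition}

\begin{proof}
Here $N<p$, so $V^0/F^{N+1}V^0=0$ and $G_r=V^r/F^{N+1}V^r$. Its graded pieces in
weights $1,\dots,N$ have order $p$. Let $1\le b<N$, and apply
Lemma~\ref{lem:relation} with $a=r$. Then $j=r-mb\ge m$, and $J\subset F^{b+2}V^r$.
Eliminating $tg^{r+1}_b$ from \eqref{eq:rel1} and \eqref{eq:rel2} gives
\[
bw\cdot pg_b\equiv-c\bigl(\fl{j+1}+b(\fl{j+1}-\fl j)\bigr)g_{b+1}
\mod F^{b+2}V^r\,.
\]
The integer in parentheses is at least $\fl{j+1}\ge1$, and at most
$\fl{j+1}+b=\fl{r+1+b}$. Since $r+1+b\le m(N+1)+N-1<p^n(N+1)$, it is at most $N$.
So it is prime to $p$, and $pg_b$ generates $\gr^{b+1}V^r$. Hence $g_1$ generates
$G_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
The perfect $v_n$-torsion $A_\F$-modules have a bounded $t$-structure whose heart
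is the category of finite-dimensional $\F$-vector spaces. Localization and the
theorem of the heart \cite{Ba15} give a cofiber sequence
\[
K(\F)\to K(A_\F)\to K(K(n)_\F)
\]
whose first map is the transfer; compare \cite{BlM08} and
\cite[Prop.~2.2]{AR12}. The composite $K(\F)\to K(A_\F)\to K(\F)$ is given by the
bimodule $H\F\wedge_{A_\F}H\F$, an extension of $H\F$ by $\Sigma^{2m+1}H\F$. By
additivity it is zero. The kernel of $K_i(A_\F)\to K_i(\F)$ is zero for $i=0$. For
$i>0$ it is a $p$-group, while $K_i(\F)$ has order prime to $p$. So the transfer
vanishes on homotopy groups, and there are short exact sequences
\[
0\to K_i(A_\F)\to K_i(K(n)_\F)\to K_{i-1}(\F)\to0\,.
\]
For $i=1$ the right hand group is free. For even $i>0$ the outer groups have
coprime orders. In the remaining cases the right hand group is zero.
\end{proof}

\end{document}
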